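\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Solitons of arbitrary topology in $\h^3$]{Solitons to Mean Curvature Flow of arbitrary topology in the hyperbolic $3$-space}
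\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which surfaces can be properly embedded in the hyperbolic $3$-space $\h^3$ as solitons to mean curvature flow. More specifically, we prove that, for every nontrivial one-parameter group $\cG$ of isometries of $\h^3$, a connected surface is diffeomorphic to a properly embedded $\cG$-soliton if and only if it is orientable and noncompact. In particular, there are translators and rotators with any genus, finite or infinite, and any space of ends. In contrast with the Euclidean case, all these types are realized by stable solitons. In addition, the translators can be confined between two arbitrarily close horospheres. Since area minimization is not available, we obtain the solitons by Perron's method between explicit barriers, and we control their topology through an intersection principle for barriers in covering spaces.
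\end{abstract}

\maketitle

\section{Introduction}

Among the solutions to mean curvature flow (MCF, for short) in a Riemannian manifold, the \emph{solitons} are those which move by a one-parameter group $\cG$ of ambient isometries. Their initial conditions, which we call $\cG$-solitons, are the surfaces whose mean curvature equals the normal component of the Killing field of $\cG$. They generalize minimal surfaces and, as for minimal surfaces, a basic question is which topological types occur among the properly embedded ones.

The classical translators of $\R^3$, namely the grim reaper cylinder, the bowl soliton and the translating catenoids, are planes or annuli. Desingularization methods produced examples of infinite genus, due to Nguyen~\cite{nguyen}, and of finite positive genus, due to D\'avila, del Pino and Nguyen~\cite{dpn} and to Smith~\cite{smith}. None of these is stable, since a complete stable translator of $\R^3$ has one end~\cite{ir} and genus zero~\cite{ks}.

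In hyperbolic space $\h^3$, de Lima, Ramos and dos Santos~\cite{dlrs} studied \emph{translators} and \emph{rotators}, that is, the solitons of the translations along a geodesic and of the rotations about it. They constructed translating catenoids, grim reapers and helicoidal rotators. Bueno and L\'opez~\cite{bl} considered the solitons of parabolic translations, and de Lima and Ramos~\cite{dlr} used translating catenoids to prove the dynamical stability of horospheres. The examples in these works come from ordinary differential equations, and they are planes or annuli. To our knowledge, for nontrivial $\cG$, no properly embedded $\cG$-soliton of $\h^3$ with positive genus, or with more than two ends, was known.

In this paper, we answer the topological question in $\h^3$ for all groups at once. We prove (Theorem~\ref{th-main}) that, \emph{for every nontrivial one-parameter group $\cG$ of isometries of $\h^3$, every connected, noncompact, orientable surface is diffeomorphic to a stable, properly embedded $\cG$-soliton}. No other connected surface is diffeomorphic to a properly embedded $\cG$-soliton. The result covers translations of any speed, rotations, screw motions and parabolic translations. For the translators of~\cite{dlrs}, every topological type is realized between two arbitrarily close horospheres, with a single point as asymptotic boundary (Theorem~\ref{th-translators}).

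When $\cG$ is trivial, the solitons are the minimal surfaces, and the corresponding existence statement was conjectured by Ros. It was proved by de Oliveira and Soret~\cite{os} for finite topology and by Mart\'in and White~\cite{mw} in general; see also Coskunuzer~\cite{cos}. The proofs in~\cite{mw,cos} rest on area minimization, which is also available for Euclidean translators after a conformal change of metric~\cite{ilmanen}. As remarked in~\cite{dlrs}, no analogous metric is known for translators in $\h^3$. A conformal one cannot exist, because a nonzero Killing field of $\h^3$ is never a gradient.

Our main tool is, instead, the maximum principle. We construct two disjoint barriers, which are linked according to the prescribed topology (Proposition~\ref{prop-barriers}), and consider the largest weak solution $K$ that avoids them. We show that the boundary of $K$ is a smooth stable soliton (Theorem~\ref{th-regularity} and Lemma~\ref{lem-stable}). The maximality of $K$ also forces barriers in coverings of its complement to intersect (Lemma~\ref{lem-intersection}). This determines the topology of a component of $\partial K$ exactly, with no gluing analysis and no symmetry.

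Several ingredients are borrowed. The induction along a simple exhaustion follows~\cite{fmm,mw}. Our weak solutions are a variant of those of White~\cite{white} and of Hershkovits and White~\cite{hw}, and we use Perron's method in the form given by Ishii~\cite{ishii}. The regularity proof adapts the regularization of Jang's equation due to Schoen and Yau~\cite{sy}. Andersson and Metzger~\cite{am} and Eichmair~\cite{eichmair} used it to find marginally trapped surfaces between compact barriers, and it is known to apply to other prescribed mean curvature equations~\cite{aem}. The idea of joining nearby barriers by a neck appears in~\cite{am}, and that of restricting topology by solving the equation in a covering space appears in~\cite{egp}.

The remaining sections are arranged in the following way. Section~\ref{sec-prelim} fixes the notation and introduces weak solutions. In Section~\ref{sec-barriers}, we construct the barriers, and in Section~\ref{sec-solitons} we obtain the solitons and determine their topology. The proof of the regularity theorem is postponed to Section~\ref{sec-regularity}.

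\section{Preliminaries}\label{sec-prelim}

We write the points of the half-space model of $\h^3$ as $p=(x,z)\in\C\times(0,+\infty)$, and denote the hyperbolic metric by $\langle\,,\,\rangle$. The symbols $\cdot$, $|\ |$ and $D$ refer to the Euclidean metric, and $e_3$ is the vertical Euclidean unit vector. Homology, cohomology, degrees and intersection numbers are taken with coefficients in $\Z_2$.

\subsection{Solitons to mean curvature flow}
Let $\cG=\{\Gamma_s\}$ be a nontrivial one-parameter group of isometries of $\h^3$, with Killing field $\xi$. As in~\cite{dlrs}, the mean curvature $H$ of a surface $\Sigma$, with respect to a unit normal $\eta$, is the average of its principal curvatures. The surfaces $\Gamma_s(\Sigma)$ move with normal velocity $H$ precisely when
\begin{equation}\label{eq-soliton}
H=\langle\xi,\eta\rangle
\end{equation}
(see~\cite{hs}), and in this case $\Sigma$ is called a \emph{$\cG$-soliton}. If $\bar\eta=\eta/z$ and $\bar H$ are the Euclidean unit normal and mean curvature, then $H=z\bar H+\bar\eta\cdot e_3$. Hence, \eqref{eq-soliton} is equivalent to
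\begin{equation}\label{eq-euclidean}
2\bar H=V\cdot\bar\eta,\qquad V:=\frac{2}{z^2}(\xi-ze_3).
\end{equation}
Under a normal variation $\phi\eta$, the derivative of $2(H-\langle\xi,\eta\rangle)$ is
\[
\cJ\phi:=\Delta_\Sigma\phi+2\,d\phi(\xi^\top)+(\|A\|^2-2)\phi,
\]
where $A$ is the shape operator and all terms refer to the hyperbolic metric. A soliton is \emph{stable} if the principal Dirichlet eigenvalue of $-\cJ$ is nonnegative on each of its smooth compact domains.

\subsection{Stationary sets and barriers}
Let $M$ be an open subset of $\h^3$, or a covering space of one, to which we lift $V$ and the Euclidean metric. For a smooth function $f$ with $Df\neq0$, set
\[
\cL f:=\Delta f-\frac{D^2f(Df,Df)}{|Df|^2}+V\cdot Df .
\]
If the level sets of $f$ are oriented towards the side on which $f$ decreases, then
\begin{equation}\label{eq-L}
\cL f=\frac{2|Df|}{z}\,\bigl(H-\langle\xi,\eta\rangle\bigr).
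\end{equation}

A closed set $Z\subset M$ is \emph{stationary at} $p\in Z$ if $\cL f(p)\le0$ for every smooth $f$ such that $Df(p)\ne0$ and $f|_Z$ has a local maximum at $p$. By subtracting $|q-p|^4$ from $f(q)$, it suffices to consider strict maxima. We call $Z$ \emph{stationary} if this holds at all of its points. At interior points the condition is vacuous.

A closed set $\cP\subset M$ satisfies the \emph{barrier condition} at $p\in\partial\cP$ if there is a smooth function $F$ near $p$ such that
\[
F(p)=0,\qquad DF(p)\ne0,\qquad \cL F(p)>0,\qquad \{F\ge0\}\subset\cP \ \text{ near } p.
\]
We call $\cP$ a \emph{barrier} if this holds at all of its boundary points. A locally finite union of barriers is a barrier.

\begin{lemma}\label{lem-basic}
The following assertions hold.
\begin{itemize}
\item[\rm (i)] The closure of any union of stationary sets is stationary.
\item[\rm (ii)] If a closed set $Y$ contains a stationary set $Z$, and is stationary at the points of $Y\setminus Z$, then $Y$ is stationary.
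\item[\rm (iii)] A closed set is stationary wherever it satisfies the barrier condition.
\item[\rm (iv)] A stationary set which meets a barrier meets its interior.
\end{itemize}
\end{lemma}

\begin{proof}
A strict local maximum point of $f$ on the closure of $\bigcup Z_i$ is a limit of local maximum points of $f$ on the sets $Z_i$, which gives (i). Assertion (ii) holds because a local maximum on $Y$ at a point of $Z$ is a local maximum on $Z$. For (iii), suppose that $f|_\cP$ has a local maximum at $p$ and $Df(p)\ne0$. Then, at $p$, one has $Df=-\kappa DF$ for some $\kappa>0$, and $D^2f+\kappa D^2F\le0$ on $(DF)^\perp$. Thus $\cL f\le-\kappa\cL F<0$. Finally, if a stationary set $Z$ met $\cP$ at $p$ without meeting its interior, then $F|_Z$ would have a local maximum at $p$, contrary to $\cL F(p)>0$.
\end{proof}

\subsection{Open surfaces}
An \emph{open} surface is a connected, noncompact surface without boundary. We use two facts about open orientable surfaces $S$.

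The first is the Ker\'ekj\'art\'o--Richards classification~\cite{richards}: $S$ is determined up to homeomorphism, hence up to diffeomorphism, by its genus, its space of ends and the subspace of its nonplanar ends.

The second is that $S$ has a \emph{simple exhaustion} (see~\cite{fmm} and~\cite[Section 2.1]{mw}). This is an exhaustion by compact domains $S_1\subset S_2\subset\cdots$, where $S_1$ is a disk and each component of $S_{k+1}\setminus\operatorname{int}S_k$ has exactly one boundary circle in $\partial S_k$. All these components are annuli, except for at most one for each $k$, which is a pair of pants or an annulus with a handle.

\begin{lemma}\label{lem-degree}
Let $\Pi\colon\Sigma\to S$ be a proper map of degree one between open orientable surfaces. If $\Pi_*\colon H_1(\Sigma)\to H_1(S)$ is injective, then $\Sigma$ and $S$ are diffeomorphic.
\end{lemma}

\begin{proof}
Poincar\'e duality turns $\Pi^*\colon H^1_c(S)\to H^1_c(\Sigma)$ into a map $\Pi^!\colon H_1(S)\to H_1(\Sigma)$, which preserves intersection numbers and satisfies $\Pi_*\Pi^!=\mathrm{id}$. Hence $\Pi_*$ and $\Pi^!$ are mutually inverse, and $\Pi^*$ is an isomorphism on both $H^1_c$ and $H^1$. Consider the exact sequence
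\[
0\to H^0(S)\to C(\mathrm{Ends}(S),\Z_2)\to H^1_c(S)\to H^1(S)
\]
and its analogue for $\Sigma$. By the five lemma, $\Pi$ induces an isomorphism between the spaces of continuous $\Z_2$-valued functions on the ends. Therefore, it induces a homeomorphism between the spaces of ends.

For an open set $O\subset S$, the maps $\Pi^!$ and $\Pi_*$ exchange the classes carried by $O$ with those carried by $\Pi^{-1}(O)$. Since the genus is half the rank of the intersection form, $O$ and $\Pi^{-1}(O)$ have the same genus. In particular, so do $S$ and $\Sigma$. Moreover, the preimages of the neighborhoods of an end of $S$ form a neighborhood basis of the corresponding end of $\Sigma$. Thus nonplanar ends correspond, and the classification applies.
\end{proof}

\section{Barriers to solitons in $\h^3$}\label{sec-barriers}

After conjugating $\cG$ by an isometry, we may assume that
\[
\xi(x,z)=(\lambda x+\mu,\,cz),\qquad \lambda=c+i\omega,
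\]
where exactly one of the complex numbers $\lambda,\mu$ is nonzero. The translators and the rotators of~\cite{dlrs} correspond to $\lambda=1$ and $\lambda=i$, respectively. Set $\Phi(w)=e^{\lambda w}$ if $\lambda\neq0$, and $\Phi(w)=\mu w$ otherwise. We define coordinates $(t,y,h)$ by
\[
x=\Phi(2t+iy),\qquad z=e^{h+2(c-1)t}.
\]
Since $\Phi'=\lambda x+\mu$, one has
\begin{equation}\label{eq-coordinates}
V=z^{-2}\partial_t,\qquad \frac{z}{|\Phi'|}=\frac{e^{h+\omega y}}{|\lambda|+|\mu|}\,e^{-2t}.
\end{equation}

If two distinct triples define the same point, then $\lambda\ne0$, and their $(y,h)$-components differ by a nonzero integer multiple of $2\pi|\lambda|^{-2}(c,(1-c)\omega)\ne0$. So, for every sufficiently small $\delta\in(0,1/2)$, the coordinates embed $[0,+\infty)\times[-\delta,\delta]^2$ in $\h^3$. This embedding is proper, by the second equality in~\eqref{eq-coordinates}. We fix such a $\delta$ and work in the half-infinite box
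\[
\cB:=\{t>0,\ |y|<\delta,\ |h|<\delta\}.
\]
In $\cB$, the word \emph{vertical} refers to the direction of $h$.

\subsection{Tongues and necks}
All our barriers come from the next computation. In it, $\partial g$ and $\partial^2g$ denote the derivatives of $g$ with respect to $(t,y)$, and the constants depend only on $\xi$.

\begin{lemma}\label{lem-formula}
Let $F=\sigma(h)-g(t,y)$. At a point of $\cB$ where $DF\ne0$, write $\nabla f$ for the projection of $zDf$ on $(DF)^\perp$. Then $|\nabla h|\le C$, $|\sigma'\nabla h|\le Ce^{-2t}|\partial g|$, and
\begin{equation}\label{eq-formula}
z^2\cL F=-g_t+\sigma''|\nabla h|^2+O\bigl(e^{-2t}|\partial g|+e^{-4t}|\partial^2g|+e^{-4t}|\sigma'|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Locally, $w=2t+iy$ is a holomorphic function of $x$, with $|w'|=|\Phi'|^{-1}$ and $|w''|=|\lambda||\Phi'|^{-2}$. By~\eqref{eq-coordinates}, the vector $zDg$ is horizontal, its length is comparable to $e^{-2t}|\partial g|$, and $z^2|D^2g|\le Ce^{-4t}(|\partial g|+|\partial^2g|)$. Since $h=\log z-2(c-1)t$, we also have
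\[
zDh=e_3+O(e^{-2t}),\qquad z^2D^2h=-e_3\otimes e_3+O(e^{-4t}).
\]
Thus $|\nabla h|\le C$, and the trace of $z^2D^2h$ on $(DF)^\perp$ is $O(|\nabla h|^2+e^{-4t})$. From $\nabla F=0$ we get $\sigma'\nabla h=\nabla g$. This gives the second inequality, and also $|\sigma'||\nabla h|^2\le Ce^{-2t}|\partial g|$. Now~\eqref{eq-formula} follows, because $z^2\cL F$ is the sum of $F_t$ and the trace of $z^2D^2F$ on $(DF)^\perp$.
\end{proof}

\begin{example}\label{ex-far}
For $F=t-R$, formula~\eqref{eq-formula} gives $z^2\cL F=1+O(e^{-2t})$. Hence $\{t\ge R\}$ is a barrier in $\cB$ for all large $R$.
\end{example}

Given a rectangle $Q=(y_-,y_+)\times(h_-,h_+)\subset(-\delta,\delta)^2$ and $\Lambda>1$, put
\[
g=e^{-3t}+e^{\Lambda-e^t(y-y_-)}+e^{\Lambda-e^t(y_+-y)},\qquad \kappa=\frac{\pi}{h_+-h_-}.
\]
The \emph{tongue} over $Q$ with parameter $\Lambda$ is the set
\[
T(Q):=\{(t,y,h)\mid (y,h)\in Q,\ g(t,y)\le\sin\kappa(h-h_-)\}.
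\]

\begin{lemma}\label{lem-tongue}
Tongues have the following properties.
\begin{itemize}
\item[\rm (i)] $T(Q)=\{t\ge\rho(y,h)\}$, where $\rho\ge\log\Lambda$ is continuous on $Q$ and tends to $+\infty$ at $\partial Q$.
\item[\rm (ii)] Let $I\subset(y_-,y_+)$ be compact. If $y\in I$ and $t$ exceeds a constant depending only on $I$, $y_\pm$ and $\Lambda$, then the vertical section of $T(Q)$ at $(t,y)$ is $[h_-+\alpha,h_+-\alpha]$, with $0<\alpha\le e^{-3t}$.
\item[\rm (iii)] $T(Q)$ is a barrier in $\h^3$ if $\Lambda$ exceeds a constant depending only on $\xi$ and on a lower bound for $h_+-h_-$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g$ decreases strictly in $t$, from $+\infty$ to $0$. On $T(Q)$ we have $g\le1$, so that $e^t|y-y_\pm|\ge\Lambda$, and in particular $e^t\ge\Lambda$. This gives (i), and shows that $T(Q)$ is closed in $\h^3$. For (ii), note that $g\le2e^{-3t}$ for $y\in I$ and large $t$, and that $\alpha=\kappa^{-1}\arcsin g\le g/2$.

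To prove (iii), take $F=\sigma-g$ with $\sigma=\sin\kappa(h-h_-)$, and write $g=e^{-3t}+E$. On $\partial T(Q)$ we have $\sigma=g\le1$ and
\[
F_t=-g_t\ge3e^{-3t}+\Lambda E,\qquad |\partial g|\le Ce^tg,\qquad|\partial^2g|\le Ce^{2t}g.
\]
Let $C_\kappa$ denote constants which depend also on an upper bound for $\kappa$. Since $\kappa^2=(\sigma')^2+\kappa^2\sigma^2$, Lemma~\ref{lem-formula} gives
\[
|\sigma''||\nabla h|^2=g\bigl(|\sigma'\nabla h|^2+\kappa^2g^2|\nabla h|^2\bigr)\le C_\kappa g^3.
\]
As $e^{-4t}\le e^{-t}g$, the error term in~\eqref{eq-formula} is at most $C_\kappa e^{-t}g$. Finally, $g^3+e^{-t}g\le5e^{-4t}+5E$. Therefore,
\[
z^2\cL F\ge(3-C_\kappa e^{-t})e^{-3t}+(\Lambda-C_\kappa)E,
\]
which is positive for large $\Lambda$, because $e^{-t}\le1/\Lambda$.
\end{proof}

The next lemma will allow us to join two barriers across a sufficiently thin gap.

\begin{lemma}\label{lem-neck}
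Given $\beta>0$, the following holds for all sufficiently large $\tau$. Let $F=(h-a)^2-g(t,y)$, with $a\in\R$. Then $DF\neq0$ and $\cL F>0$ at every point of $\cB$ where
\[
|t-\tau|\le1,\quad|h-a|\le7e^{-3\tau},\quad g_t\le1,\quad\beta\le|\partial g|\le4,\quad|\partial^2g|\le4.
\]
\end{lemma}

\begin{proof}
At such a point, $zDF=-zDg+O(e^{-3\tau})$, and $zDg$ is a horizontal vector of length at least $C^{-1}\beta e^{-2\tau}$. Hence, as $\tau\to+\infty$, the direction of $DF$ becomes horizontal and $|\nabla h|\to1$, uniformly. By~\eqref{eq-formula}, $z^2\cL F\ge-1+2+o(1)$.
\end{proof}

\subsection{Barriers of prescribed topology}
We now assemble these pieces. Inside the two barriers we shall keep track of simpler polyhedral sets, which record their topology.

\begin{proposition}\label{prop-barriers}
For every open orientable surface $S$, there exist disjoint barriers $\cA,\cC\subset\h^3$ and closed sets $\cA^*\subset\cA$ and $\cC^*\subset\cC$ with the following properties.
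\begin{itemize}
\item[\rm (i)] $\cA$ is connected and locally path connected, and $\h^3\setminus\cC^*\subset\cB$.
\item[\rm (ii)] The closure $N$ of $\h^3\setminus(\cA^*\cup\cC^*)$ is homeomorphic to $S\times[0,1]$, with $N\cap\cA^*=S\times\{0\}$ and $N\cap\cC^*=S\times\{1\}$.
\item[\rm (iii)] The map $H_1(\cA^*)\to H_1(\cA)$ is surjective.
\item[\rm (iv)] For every $R$, each point of $\cA\cap\{t>R\}$ can be joined to $\cA^*$ by a path in $\cA\cap\{t>R\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S_1\subset S_2\subset\cdots$ be a simple exhaustion of $S$. We construct increasing sequences of sets $\cA_k,\cC_k,\cA_k^*,\cC_k^*$ and of numbers $R_k\ge k$ which satisfy the conditions below. The word \emph{polyhedral} refers to the coordinates $(t,y,h)$.
\begin{itemize}
\item[(a)] $\cA_k$ and $\cC_k$ are disjoint barriers, whose interiors contain the closed regions $\cA_k^*$ and $\cC_k^*$, respectively. These regions have polyhedral boundaries. The closed region $N_k$ between them is a product $\partial\cA^*_k\times[0,1]$, whose \emph{fibers} run from $\cA_k^*$ to $\cC_k^*$.
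\item[(b)] $\partial\cA_k^*\cap\{t\le R_k\}$ is identified with $S_k$. The set $\cA_k^*\cap\{t\ge R_k\}$ is a union of disjoint half-infinite boxes, called \emph{legs}, one for each circle of $\partial S_k$.
\item[(c)] On top of each leg stands a \emph{window} $\cW=[R_k,+\infty)\times I\times[a^*,b^*]\subset N_k$, where $I$ is a compact interval. Its vertical segments are fibers, and distinct windows are disjoint. Exactly one tongue of $\cA_k$ meets $\cW$, and there are numbers $a^*<a<b<b^*$ and functions $0<\alpha,\alpha'\le e^{-3t}$ of $(t,y)$ such that
\[
\cA_k\cap\cW=\{h\le a-\alpha\},\qquad\cC_k\cap\cW=\{h\ge b+\alpha'\}.
\]
\end{itemize}

\begin{claim}\label{cl-first}
Conditions {\rm (a)--(c)} can be fulfilled for $k=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-first}]
Take $\tau$ large, set $\eps=e^{-3\tau}$, and let $\cC_1$ be the complement in $\h^3$ of
\[
\{|h|<\eps+e^{-3t},\ \ |y|<\delta/2+e^{-t},\ \ t>\tau+h^2\}.
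\]
By~\eqref{eq-formula}, the functions $\pm h-\eps-e^{-3t}$ satisfy $z^2\cL F=3e^{-3t}+O(e^{-4t})$, and the functions $\pm y-\delta/2-e^{-t}$ satisfy $z^2\cL F=e^{-t}+O(e^{-2t})$. On the remaining face, Lemma~\ref{lem-neck} applies to $h^2-(t-\tau)$. Hence $\cC_1$ is a barrier. Let $\cA_1$ be a tongue over $(-\delta/2,\delta/2)\times(-\eps,0)$ which is a barrier and lies in $\{t>\tau+1\}$.

Take for $\cA_1^*$ a closed half-infinite box in the interior of $\cA_1$, and for $\cC_1^*$ the complement of $(\tau-1,+\infty)\times(-3\delta/4,3\delta/4)^2$. The region between these nested boxes is a product $\R^2\times[0,1]$, and we choose its fibers to be vertical above the top face of $\cA_1^*$. For large $R_1$, Lemma~\ref{lem-tongue}(ii) gives (c) with $a=0$ and $b=\eps$.
\end{proof}

Assume now that the $k$-th stage has been constructed. If $S_{k+1}\setminus\operatorname{int}S_k$ consists of annuli, we only increase $R_k$. Otherwise, let $\cW$ be the window of the circle of $\partial S_k$ to which the exceptional component is attached. All changes will take place in $\cW$.

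Choose open intervals $I_1<\dots<I_5$, with disjoint closures in the interior of $I$, and let $y_i$ be the midpoint of $I_i$. Denote by $I_{13}$ and $I_{24}$ the convex hulls of $I_1\cup I_3$ and $I_2\cup I_4$. For $\eps=e^{-3\tau}$, where $\tau$ will be large, consider the rectangles
\begin{align*}
Q_1&=I_1\times(a^*,b-\eps),&Q_4&=I_4\times(a+\eps,b^*),\\
Q_{13}&=I_{13}\times(b-2\eps,b-\eps),&Q_{24}&=I_{24}\times(a+\eps,a+2\eps),\\
Q_3&=I_3\times(a+3\eps,b-\eps),&Q_2&=I_2\times(a+\eps,b-3\eps).
\end{align*}
Those in the left column form a hook which rises from the bottom of the window. Those in the right column form a hook which hangs from its top. The two hooks are disjoint and interlocked.

Fix $\beta>0$ with $8\beta<\min\{|I_2|,|I_3|\}$, and define the \emph{necks}
\begin{align*}
\mathcal N_3&=\{(t-\tau)^2+(y-y_3)^2\le\beta^2+(h-a)^2,\ \ |h-a|\le7\eps\},\\
\mathcal N_2&=\{(t-\tau)^2+(y-y_2)^2\le\beta^2+(h-b)^2,\ \ |h-b|\le7\eps\}.
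\end{align*}
The parameters are chosen in the following order. First, we fix a parameter $\Lambda>e^{R_k}$ for $T(Q_2)$ and $T(Q_3)$ which makes them barriers for all small $\eps$. This is possible by Lemma~\ref{lem-tongue}(iii), since the heights of $Q_2$ and $Q_3$ exceed $(b-a)/2$.

Next, we take $\tau$ large. On the necks we then have $|t-\tau|\le1/4$, so that $e^{-3t}<3\eps$. By (c) and Lemma~\ref{lem-tongue}(ii), the bottom disk of $\mathcal N_3$ lies in the interior of $\cA_k$, and its top disk lies in the interior of $T(Q_3)$. Likewise, the end disks of $\mathcal N_2$ lie in the interiors of $\cC_k$ and $T(Q_2)$. By Lemma~\ref{lem-neck}, the barrier condition holds on the lateral faces of both necks.

Finally, every other tongue is given a parameter so large that it is a barrier contained in $\{t>\tau+1\}$. In particular, these tongues miss the necks.

In the next two claims, $m=(a+b)/2$, and $\tau'$ is much larger than all the preceding parameters.

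\begin{claim}\label{cl-handle}
The construction can be continued if the exceptional component is an annulus with a handle.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-handle}]
By the above choices, the sets
\begin{align*}
\cA_{k+1}&=\cA_k\cup T(Q_1)\cup T(Q_{13})\cup T(Q_3)\cup\mathcal N_3,\\
\cC_{k+1}&=\cC_k\cup T(Q_4)\cup T(Q_{24})\cup T(Q_2)\cup\mathcal N_2
\end{align*}
are disjoint barriers. Their interiors contain, respectively, the polygonal arcs with successive vertices
\begin{gather*}
(\tau,y_3,a^*),\,(\tau,y_3,m),\,(\tau',y_3,m),\,(\tau',y_3,b-\tfrac32\eps),\,(\tau',y_1,b-\tfrac32\eps),\,(\tau',y_1,a^*);\\
(\tau,y_2,b^*),\,(\tau,y_2,m),\,(\tau',y_2,m),\,(\tau',y_2,a+\tfrac32\eps),\,(\tau',y_4,a+\tfrac32\eps),\,(\tau',y_4,b^*).
\end{gather*}
We obtain $\cA^*_{k+1}$ and $\cC^*_{k+1}$ by attaching thin tubes around these arcs to $\cA_k^*$ and $\cC_k^*$. This adds one handle to the boundary of the chosen leg.

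In the $(y,h)$-plane, the arcs project to an arch and an inverted arch, which cross exactly at $(y_3,a+\frac32\eps)$ and $(y_2,b-\frac32\eps)$. At the first crossing, the first arc has the smaller value of $t$, and at the second crossing it has the larger one. So the arcs form a standard clasp in the box $\cW\cap\{t\le\tau'+1\}$. The exterior of a clasp in a box is the product of a one-holed torus with $[0,1]$, by a fibration which extends the vertical one on the side faces. This is the usual stabilization of a Heegaard splitting, whose model is the product structure on the exterior of the Hopf link. We use these fibers in the box and keep all the others. For large $R_{k+1}$, conditions (a)--(c) hold, with $\overline{I_5}$ as the interval of the new window.
\end{proof}

\begin{claim}\label{cl-pants}
The construction can be continued if the exceptional component is a pair of pants.
\end{claim}

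\begin{proof}[Proof of Claim~\ref{cl-pants}]
This time, we set $Q_2'=I_2\times(a+\eps,b^*)$ and take the disjoint barriers
\[
\cA_{k+1}=\cA_k\cup T(Q_3)\cup\mathcal N_3,\qquad\cC_{k+1}=\cC_k\cup T(Q_2')\cup T(Q_{24})\cup T(Q_4).
\]
We attach to $\cA_k^*$ a thin tube of square section around the ray which goes from $(\tau,y_3,a^*)$ to $(\tau,y_3,m)$ and then follows $\partial_t$. This creates a new leg, and turns the boundary annulus of the chosen leg into a pair of pants. We attach to $\cC_k^*$ the set $[\tau',+\infty)\times\mathsf U$, where $\mathsf U$ is a thin band around the U-shaped arc with vertices
\[
(y_2,b^*),\quad(y_2,a+\tfrac32\eps),\quad(y_4,a+\tfrac32\eps),\quad(y_4,b^*).
\]

For $t\ge\tau'$, the cross section of $N_{k+1}\cap\cW$ is constant, and it has two components. One is an annulus $\mathsf A$ around the new leg, and the other is a disk $\mathsf D$ which passes beneath $\mathsf U$. We fiber both by arcs from $\cA^*_{k+1}$ to $\cC^*_{k+1}$, which we take to be vertical above the new leg, over $\overline{I_5}$ and over $\partial I$.

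The part of $N_{k+1}\cap\cW$ in $\{t\le\tau'\}$ is a box minus an unknotted tube, that is, a solid torus. Its boundary is divided into four annuli: the part in $\cA^*_{k+1}$; the annulus $\mathsf A$; the part in $\cC^*_{k+1}$, which is the top face together with $\mathsf U$; and the union of $\mathsf D$ with the other three side faces. Their cores are all parallel to a meridian of the tube, which is a longitude of the solid torus. Hence the solid torus is the product of an annulus with $[0,1]$, by a fibration which extends the one already given on the second and fourth annuli.

For large $R_{k+1}$, the old leg has a window over $\overline{I_5}$. By Lemma~\ref{lem-tongue}(ii), the region between the top face of the new leg and $\{h=b^*\}$ is also a window, with $b-\eps$ in the role of $a$.
\end{proof}

Let $\cA,\cC,\cA^*,\cC^*$ be the unions of the four sequences. Each step changes the sets and the fibers only inside a window, which is a union of fibers contained in $\{t\ge k\}$. So the unions are locally finite, $\cA$ and $\cC$ are disjoint barriers, and the product structures stabilize on compact sets. The identifications in (b) extend from each stage to the next, and so $\partial\cA^*$ is homeomorphic to $S$. This proves (i) and (ii).

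By Lemma~\ref{lem-tongue}(i), the union of the tongues of $\cA$ has the form $\{t\ge\rho(y,h)\}$, where $\rho$ is continuous on the union $G$ of their rectangles. Each component of $G$ consists of one rectangle, coming from Claim~\ref{cl-first} or Claim~\ref{cl-pants}, together with disjoint hooks from Claim~\ref{cl-handle}. Each hook overlaps that rectangle in a smaller rectangle. Thus the components of $G$ are contractible, and $\cA^*$ contains a half-infinite box over each of them.

A neck of $\cA$ meets the tongues in two pieces, which retract vertically onto its end disks. Therefore, $\cA$ has the homotopy type of a graph with one vertex for each component of $G$ and one edge for each neck. The necks of Claim~\ref{cl-pants} form a spanning tree, and those of Claim~\ref{cl-handle} are loops. Each of these loops is represented in $\cA^*$ by the corresponding arc, closed up inside its leg. This proves (iii).

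Finally, a point of $\cA\cap\{t>R\}$ can be moved vertically into a tongue, and then along $\partial_t$ as far as we wish. A compact path in $G$ lifts to $\cA$ at every sufficiently large value of $t$. So the point can be joined to $\cA^*$ as required in (iv).
\end{proof}

\section{Solitons of arbitrary topology in $\h^3$}\label{sec-solitons}

\subsection{The core of the complement of a barrier}
Let $\cP$ be a barrier in $\h^3$, and let $K$ be the closure of the union of all stationary sets disjoint from $\cP$. By Lemma~\ref{lem-basic}(i) and (iv), $K$ is stationary and disjoint from $\cP$. So it is the largest set with these two properties, and we call it the \emph{core} of $\h^3\setminus\cP$.

\begin{lemma}[intersection principle for barriers]\label{lem-intersection}
Let $U$ be a component of $\h^3\setminus K$, and let $\psi\colon M\to U$ be a connected finite covering. If $\cP_1$ and $\cP_2$ are nonempty barriers in $M$ whose union contains $\psi^{-1}(\cP)$, then $\cP_1\cap\cP_2\neq\emptyset$.
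\end{lemma}

\begin{proof}
Suppose that they are disjoint, and let $E$ be the largest stationary subset of $M$ disjoint from $\cP_2$. It exists for the same reason as $K$, and it contains $\cP_1$.

We first show that the closure $E'$ of $M\setminus E$ is stationary. Otherwise, some $f|_{E'}$ has a strict local maximum at a point $p$, with $f(p)=0$, $Df(p)\ne0$ and $\cL f(p)>0$. This point is not interior to $E'$, so it belongs to $E$. Choose a small closed ball $B$ about $p$, disjoint from $\cP_2$, on which $Df\ne0$ and $\cL f>0$. Then choose $\eps>0$ such that $f<-\eps$ on $E'\cap\partial B$, and set
\[
Y=E\cup(B\cap\{f\ge-\eps\}).
\]
The points of $Y\setminus E$ lie in the interior of $B$, so $Y$ is stationary by Lemma~\ref{lem-basic}(ii) and (iii). By maximality, $Y=E$. Hence $p$ is interior to $E$, which contradicts $p\in E'$.

Since $E'$ misses the interior of $\cP_1$, it misses $\cP_1$. Thus $Z:=\partial E=E\cap E'$ is disjoint from $\cP_1\cup\cP_2$, and it is nonempty because $M$ is connected. It is also stationary. Indeed, let $f|_Z$ have a local maximum at $p$, with $Df(p)\ne0$. In a suitable neighborhood of $p$, the set $\{f>f(p)\}$ is connected and misses $Z$, so it misses $E$ or $E'$. Then $f$ has a local maximum at $p$ on one of these two stationary sets, and $\cL f(p)\le0$.

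As $\psi$ is finite, $\psi(Z)$ is closed in $U$, and it is stationary there. Since $\partial U\subset K$, the set $K\cup\psi(Z)$ is closed in $\h^3$, and it is stationary by Lemma~\ref{lem-basic}(ii). It is disjoint from $\cP$ and strictly larger than $K$, which is impossible.
\end{proof}

\begin{theorem}\label{th-regularity}
The boundary of the core $K$ is a smooth, properly embedded $\cG$-soliton, possibly empty or disconnected.
\end{theorem}

We defer the proof of Theorem~\ref{th-regularity} to Section~\ref{sec-regularity}, and turn to its consequences.

\begin{lemma}\label{lem-stable}
Every component $\Sigma$ of $\partial K$ is stable.
\end{lemma}

\begin{proof}
Orient $\Sigma$ by a normal $\eta$ which points into $\h^3\setminus K$. Suppose that a smooth compact domain $\Omega\subset\Sigma$ has negative principal eigenvalue, with eigenfunction $\phi_1>0$. Then $\cJ\phi_1$ is positive in the interior of $\Omega$ and vanishes on $\partial\Omega$. Let $\zeta$ be a smooth function which vanishes on $\partial\Omega$ and has nonzero gradient there. Since $\cJ(\zeta^2)>0$ on $\partial\Omega$, the function $\phi=\phi_1+\eps\zeta^2$ satisfies $\cJ\phi>0$ on all of $\Omega$ for small $\eps>0$.

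For small $s>0$, the normal graph of $s\phi$ therefore satisfies $H>\langle\xi,\eta\rangle$. By~\eqref{eq-L} and Lemma~\ref{lem-basic}, the union of $K$ with the region between $\Omega$ and this graph is stationary. It is disjoint from $\cP$, contrary to the maximality of $K$.
\end{proof}

\subsection{The main theorem and applications}
We can now prove the main result of the paper.

\begin{theorem}\label{th-main}
Let $\cG$ be a nontrivial one-parameter group of isometries of $\h^3$. A connected surface $S$ without boundary is diffeomorphic to a properly embedded $\cG$-soliton if and only if it is orientable and noncompact. In this case, the soliton can be chosen to be stable and contained in the box $\cB$.
\end{theorem}

\begin{proof}
A properly embedded surface separates $\h^3$, so it is orientable. A closed soliton would have constant area under MCF. It would then be minimal, which is impossible in $\h^3$.

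Conversely, let $S$ be open and orientable, and take $\cA,\cC,\cA^*,\cC^*$ and $N=S\times[0,1]$ as in Proposition~\ref{prop-barriers}. Let $K$ be the core of $\h^3\setminus(\cA\cup\cC)$, and let $U$ be the component of $\h^3\setminus K$ which contains $\cA$.

\begin{claim}\label{cl-U}
The set $U$ is disjoint from $\cC$, so that $U\subset\cB$. The map $H_1(\cA^*)\to H_1(U)$ is surjective. For all large $R$, every component of $U_R:=U\cap\{t>R\}$ meets $\cA^*$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-U}]
The first assertion follows from Lemma~\ref{lem-intersection}, applied in $U$ to $\cA$ and $\cC\cap U$.

If $H_1(\cA)\to H_1(U)$ were not surjective, some nonzero homomorphism $H_1(U)\to\Z_2$ would vanish on its image. In the associated connected double covering of $U$, the preimage of $\cA$ would consist of two disjoint barriers, contrary to Lemma~\ref{lem-intersection}. The second assertion now follows from Proposition~\ref{prop-barriers}(iii).

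Let $O$ be a component of $U_R$, and choose $R'>R$ such that $O\cap\{t\ge R'\}\neq\emptyset$. This set is closed in $U$, and it is a barrier in $U$ by Example~\ref{ex-far}. By Lemma~\ref{lem-intersection}, it meets $\cA$. Hence $O$ meets $\cA^*$, by Proposition~\ref{prop-barriers}(iv).
\end{proof}

By Theorem~\ref{th-regularity}, the components of $\partial K$ form a locally finite family of disjoint surfaces, each of which separates $\h^3$. They are the edges of a tree whose vertices are the components of $\h^3\setminus\partial K$. One vertex is $U$, and the connected set $S\times\{1\}\subset\cC$ lies in another. Let $\Sigma$ be the first edge of the path from the former to the latter.

Then $\Sigma\subset S\times(0,1)\subset\cB$ is a connected, properly embedded $\cG$-soliton, which is stable by Lemma~\ref{lem-stable}. It is adjacent to $U$, and it separates $S\times\{0\}$ from $S\times\{1\}$. Consequently, the projection $\Pi\colon\Sigma\to S$ is proper and has degree one. By Lemma~\ref{lem-degree}, the next claim completes the proof.

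\begin{claim}\label{cl-injective}
The map $\Pi_*\colon H_1(\Sigma)\to H_1(S)$ is injective.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-injective}]
Let $\gamma$ be a $1$-cycle in $\Sigma$ with $\Pi_*[\gamma]=0$. Then $\gamma$ bounds a compact chain $E$ in $S\times(0,1)$. Push $\gamma$ slightly into $U$, obtaining a cycle $\gamma^+$. By Claim~\ref{cl-U}, $\gamma^+$ is homologous in $U$ to a cycle $\gamma^*$ in $\cA^*$. The set $\h^3\setminus\cC^*$ contains both $U$ and $E$, so $\gamma^*$ bounds in it. Since this set retracts onto $\cA^*$ along the fibers, $\gamma^*$ bounds in $\cA^*$. Thus $\gamma^+$ bounds a compact chain $E^+$ in $U$. Adding to $E^+$ the thin annuli between $\gamma$ and $\gamma^+$, we get a chain $E'$ in $U\cup\gamma$ with boundary $\gamma$.

Suppose that $[\gamma]\ne0$ in $H_1(\Sigma)$. By Poincar\'e duality, there is a closed curve or a proper line $\ell$ in $\Sigma$ with $\ell\cdot\gamma=1$. Push it into $U$ so slightly that the resulting curve $\ell^+$ misses $E^+$ and crosses the thin annuli once for each point of $\ell\cap\gamma$. Then $\ell^+\cdot E'=1$.

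Choose a large $R$ such that $E\cup E'\subset\{t<R\}$. Since $t\to+\infty$ along the ends of $\ell^+$, if there are any, $\ell^+$ defines a class in $H_1(U,U_R)$. Intersection with $E'$ is well defined on this group. By Claim~\ref{cl-U}, we can join the endpoints of a relative cycle to $\cA^*$ within $U_R$, close it up in the connected set $\cA^*$, and move the resulting cycle into $\cA^*$. So the class of $\ell^+$ is represented by a chain $\ell^*$ in $\cA^*$ with boundary in $\{t>R\}$. We have $\ell^*\cdot E'=1$, whereas $\ell^*\cdot E=0$ because $E$ is disjoint from $\cA^*$.

On the other hand, $E+E'$ is a $2$-cycle in the contractible set $\cB\cap\{t<R\}$. It bounds a chain in this set, which misses $\partial\ell^*$. Hence $\ell^*\cdot(E+E')=0$, a contradiction.
\end{proof}

Therefore, $\Sigma$ is diffeomorphic to $S$.
\end{proof}

Recall that $\delta$ can be taken arbitrarily small. For $\lambda=1$, our coordinates are $x=e^{2t+iy}$ and $z=e^h$, and for $\lambda=i$ they satisfy $|x|=e^{-y}$. This yields the following result for the two classes of solitons studied in~\cite{dlrs}.

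\begin{theorem}\label{th-translators}
Let $S$ be an open orientable surface, and let $\delta>0$.
\begin{itemize}
\item[\rm (i)] There is a stable, properly embedded translator diffeomorphic to $S$ and contained in $\{|\arg x|<\delta,\ e^{-\delta}<z<e^{\delta}\}$. In particular, it lies between two horospheres at distance $2\delta$, and its asymptotic boundary is a single point.
\item[\rm (ii)] There is a stable, properly embedded rotator diffeomorphic to $S$ and contained in $\{e^{-\delta}<|x|<e^{\delta}\}$.
\end{itemize}
\end{theorem}

\begin{remark}
Together with the theorem of Mart\'in and White~\cite{mw} for the trivial group, Theorem~\ref{th-main} shows that the list of topological types is the same for all Killing fields of $\h^3$. Each of our solitons generates a smooth, properly embedded, eternal solution to MCF. We make no claim about uniform bounds for its curvature.
\end{remark}

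\section{The Regularity of the Core}\label{sec-regularity}

In this section, we prove Theorem~\ref{th-regularity}. We construct graphs in $\R^4$ which stay low over $K$ and go to infinity over its complement, and we show that they converge smoothly to the cylinder over $\partial K$. All the geometry in this section is Euclidean. We shall use the Bernstein theorem of Schoen, Simon and Yau~\cite{ssy}: a complete, two-sided, stable minimal hypersurface of $\R^4$ with cubic volume growth is flat.

\begin{proof}[Proof of Theorem~\ref{th-regularity}]
Let $B$ be an open ball of radius $r$ centered at a point $o\in\partial K$. We take $r$ so small that the concentric closed ball of radius $2r$ lies in $\h^3\setminus\cP$, and that $|V|,|DV|\le L$ on it, for a constant $L>0$ with $L(1+r)<2/r$. Let $d$ be the distance to $K$, so that $d\le r$ on $\overline B$. Set
\[
\cM u:=\dv\frac{Du}{W}+V\cdot\frac{Du}{W},\qquad W=\sqrt{1+|Du|^2}.
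\]
If $f$ and $\varphi$ are smooth and $Df\ne0$ on a compact set, then, uniformly on this set,
\begin{equation}\label{eq-steep}
\cM(\varphi+nf)\to\cL f/|Df|\quad\text{as }n\to+\infty.
\end{equation}

For each positive integer $j$, choose smooth functions $\chi_j$ and $\varphi_j$ on $\overline B$ such that $0\le\chi_j\le1$, $\chi_j=1$ where $jd\le1/2$, $\chi_j=0$ where $jd\ge1$, and
\[
(jd-3)^+\le\varphi_j\le(jd-1)^+.
\]
For a constant $\Lambda_j>0$ to be chosen, put $\kappa_j=L/j+\Lambda_j\chi_j$, and consider the problem
\begin{equation}\label{eq-dirichlet}
\cM u=\kappa_ju\ \text{ in }B,\qquad u=\varphi_j\ \text{ on }\partial B.
\end{equation}
Since $\kappa_j>0$, the comparison principle holds for this equation.

\begin{claim}\label{cl-existence}
Problem~\eqref{eq-dirichlet} has a smooth solution $u_j$, and $0\le u_j\le\max\varphi_j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-existence}]
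We use the continuity method, with boundary values $\sigma\varphi_j$ for $\sigma\in[0,1]$. The function $u=0$ solves the problem for $\sigma=0$, and the linearized operator is always invertible. By the H\"older gradient estimates and the Schauder theory~\cite[Chapters 6 and 13]{gt}, it suffices to bound $u$ in $C^1$ for fixed $j$.

The bounds $0\le u\le\max\varphi_j$ follow by comparison with constants. Next, consider
\[
w_\pm(p)=\sigma\varphi_j(p)\pm n(r-|p-o|)\quad\text{for } r/2\le|p-o|\le r.
\]
As $\chi_j\varphi_j=0$, we have $\kappa_jw_-\le\kappa_j\varphi_j\le Lr$, whereas $\kappa_jw_+\ge0$. By~\eqref{eq-steep} and the inequality $2/r-L>Lr$, for large $n$ the function $w_+$ is a supersolution and $w_-$ is a subsolution. They enclose $u$ on both boundary spheres, and so they bound $|Du|$ on $\partial B$. Finally, differentiate the equation in the direction of $Du$. At an interior maximum point of $|Du|$, this gives
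\[
\kappa_j|Du|^2\le\bigl(L+u\,|D\kappa_j|\bigr)|Du|,
\]
which bounds $|Du|$ in $B$.
\end{proof}

\begin{claim}\label{cl-upper}
If $\Lambda_j$ is large enough, then $u_j\le1+jd$ on $\overline B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-upper}]
Let $q\in K\cap\overline B$, and set $w(p)=1+4j^2(\max\varphi_j)|p-q|^2$. Take $\Lambda_j\ge24j^2\max\varphi_j+L$. On the set $\{p\in B\mid|p-q|<1/(2j)\}$, we have $\cM w\le\Lambda_j\le\kappa_jw$, and $u_j\le w$ on its boundary. Hence $u_j(q)\le1$.

Suppose that $u_j-1-jd$ has a positive maximum. It is then attained at a point $p\in B\setminus K$. Let $q\in K$ be a point nearest to $p$, and set $e=(p-q)/|p-q|$. Since $d\le|\cdot-q|$, the function $u_j-j|\cdot-q|$ has a local maximum at $p$. Thus $Du_j=je$ and $D^2u_j(e,e)\le0$ at $p$.

Now let $f(q')=u_j(q'+p-q)$. If $q'\in K$ is close to $q$, then $d(q'+p-q)\le d(p)$, and therefore $f(q')\le f(q)$. As $K$ is stationary, $\cL f(q)\le0$. This means that, at $p$,
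\[
\Delta u_j-D^2u_j(e,e)+V(q)\cdot Du_j\le0.
\]
It follows that
\[
W\cM u_j=\Delta u_j-D^2u_j(e,e)+W^{-2}D^2u_j(e,e)+V(p)\cdot Du_j\le jL\,d(p).
\]
So $\cM u_j(p)\le Ld(p)$. However, $\cM u_j(p)\ge(L/j)u_j(p)>Ld(p)$, a contradiction.
\end{proof}

From now on, we fix $\Lambda_j$ as in Claim~\ref{cl-upper}.

\begin{claim}\label{cl-lower}
As $j\to+\infty$, $u_j\to+\infty$ locally uniformly on $B\setminus K$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-lower}]
For $p\in\overline B$, let $v(p)$ be the lower limit of $u_j(q)/j$ as $j\to+\infty$ and $q\to p$. This function is nonnegative and lower semicontinuous, so $Z=\{v=0\}$ is compact. We shall show that $Z$ is stationary at every point $p\in Z\setminus K$. Then $K\cup Z$ is stationary and disjoint from $\cP$. Hence $Z\subset K$, which proves the claim.

Suppose that $f|_Z$ has a strict local maximum at $p$, with $f(p)=0$, $Df(p)\ne0$ and $\cL f(p)>0$. Choose a small closed ball $B'$ about $p$, disjoint from $K$, on which $Df\ne0$ and $\cL f>0$. For small $\eps>0$, the compact set $\overline B\cap\partial B'\cap\{f\ge-\eps\}$ misses $Z$. So $u_j/j$ is bounded below on it by a positive constant, for all large $j$. The same is true on $B'\cap\partial B$, where $u_j\ge jd-3$.

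Consequently, if $\theta>0$ is small, the function $w_j=j\theta(f+\eps)$ satisfies $w_j\le u_j$ on $\partial(B\cap B')$ for all large $j$. On $B\cap B'$, we have $\kappa_jw_j=L\theta(f+\eps)$ for large $j$, while $\cM w_j\to\cL f/|Df|>0$ by~\eqref{eq-steep}. After decreasing $\theta$, we conclude that $w_j$ is a subsolution for all large $j$. Therefore $u_j\ge w_j$ in $B\cap B'$, and $v(p)\ge\theta\eps>0$. This contradicts $p\in Z$.
\end{proof}

Let $s$ be the fourth coordinate of $\R^4$, and let $G_j$ be the part of the graph of $u_j$ in $\mathcal O:=B\times(2,+\infty)$. We know that $u_j\le1$ on $K$ and that $u_j\to+\infty$ off $K$. By the intermediate value theorem, $G_j$ converges in $\mathcal O$, as a closed set, to
\[
G_\infty:=(\partial K\cap B)\times(2,+\infty).
\]
By Claim~\ref{cl-upper}, $\chi_j=0$ wherever $u_j>2$. Extend $V$ to $\mathcal O$ as a horizontal field independent of $s$, and let $\nu=(-Du_j,1)/W$. Then the sum $\mathsf H$ of the principal curvatures of $G_j$ satisfies
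\begin{equation}\label{eq-graph}
\mathsf H=V\cdot\nu+Ls/j.
\end{equation}

\begin{claim}\label{cl-curvature}
The volumes and the second fundamental forms $A_j$ of the hypersurfaces $G_j$ are bounded on compact subsets of $\mathcal O$, uniformly in $j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl-curvature}]
Regard $\nu$ as a unit field on $B\times\R$ which is independent of $s$. Its divergence is $-\kappa_ju_j+V\cdot Du_j/W\le L$. Apply the divergence theorem to the part of the subgraph of $u_j$ inside a ball of radius $\varrho$ contained in $\mathcal O$. It shows that the volume of $G_j$ in this ball is at most $C\varrho^3$, with $C$ independent of $j$.

In the rest of this proof, $\nabla$ and $\Delta$ are the intrinsic operators of $G_j$. The positive function $\Theta=\nu\cdot\partial_s$ satisfies $\Delta\Theta+|A_j|^2\Theta=-\partial_s\cdot\nabla\mathsf H$. Since $V$ does not depend on $s$, equation~\eqref{eq-graph} gives
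\[
\Delta\Theta+V\cdot\nabla\Theta+|A_j|^2\Theta=(D_\nu V\cdot\nu)\,\Theta-\frac Lj(1-\Theta^2)\le L\Theta.
\]
Let $\phi$ be a smooth function with compact support in $G_j$. Multiplying by $\phi^2/\Theta$, integrating by parts and completing the square, we obtain
\begin{equation}\label{eq-stability}
\int_{G_j}|A_j|^2\phi^2\le\int_{G_j}\bigl|\nabla\phi-\tfrac12\phi V^\top\bigr|^2+L\phi^2.
\end{equation}

Suppose that $|A_j|$ is unbounded on some compact set. On a slightly larger relatively compact domain, choose points which maximize the product of $|A_j|$ and the distance to the boundary. Rescale about these points so that the curvature there has norm one. The rescaled hypersurfaces have uniformly bounded curvature on larger and larger balls. By~\eqref{eq-graph} and the Schauder estimates, a subsequence converges in $C^2$ to a complete, two-sided minimal hypersurface of $\R^4$ which is not flat. It has cubic volume growth. It is stable, because the terms in~\eqref{eq-stability} which contain $V$ or $L$ vanish in the limit. This contradicts~\cite{ssy}.
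\end{proof}

By Claim~\ref{cl-curvature}, near any point of $G_\infty$ the hypersurface $G_j$ consists of a bounded number of graphical sheets. By~\eqref{eq-graph} and the Schauder estimates, these sheets subconverge in $C^2$ to smooth solutions of $\mathsf H=V\cdot\nu$. The limit sheets do not cross, since each $G_j$ is embedded. Their equation does not depend on the orientation, so the strong maximum principle shows that any two of them which touch coincide. Hence $G_\infty$ is a smooth embedded hypersurface which satisfies $\mathsf H=V\cdot\nu$. Since it is a product, $\partial K\cap B$ is a smooth embedded surface which satisfies~\eqref{eq-euclidean}. As $o$ was arbitrary and $\partial K$ is closed in $\h^3$, the theorem follows.
\end{proof}

\end{document}
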